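\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{booktabs}
\usepackage{amssymb,amsmath}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cb}{c_\beta}
\newcommand{\sbe}{s_\beta}
\newcommand{\hy}{\hat y}
\newcommand{\hz}{\hat z}

\title{The NMSSM at the Cosmic Frontier:\\ Exact Bounds on Neutralino Scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how well the lightest NMSSM neutralino can hide from direct detection, using the full tree-level mass matrix with no scan and no expansion. A sum rule places a floor under its Higgs and $Z$ couplings for bino, singlino and wino DM. For higgsino DM, the absence of a lighter neutralino gives a second floor and a sharp bound on the mass splitting. These hold for gaugino and singlino masses of any size and sign. For a 1.1 TeV higgsino with $\tan\beta\ge5$, $\lambda\le0.7$ and SI scattering through the SM-like Higgs, present limits force the neutral and charged splittings below 3.9 and 1.6 GeV.
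\end{abstract}

Supersymmetry stabilizes the weak scale, but the MSSM does not explain why the higgsino mass $\mu$ should lie near that scale. The NMSSM~\cite{review} introduces a singlet superfield with
\be
W\supset \lambda S H_uH_d+\frac{\kappa}{3}S^3 ,
\ee
so that $\mu=\lambda\langle S\rangle$. The singlino, with mass parameter $M_5=2\kappa\mu/\lambda$, is a further dark matter (DM) candidate. It is also a further source of cancellations in spin-independent (SI) and spin-dependent (SD) scattering.

McCaskey and Shaughnessy~\cite{source} fitted this model and found that SI experiments would reach almost all of their bino and higgsino points. A fit cannot say how far cancellations reduce the signal elsewhere. Such blind spots are known in the MSSM~\cite{CHPR,HW} and in three- and four-state limits of the NMSSM~\cite{BOS,BCSW,RW}, and SD searches are known to probe many of them~\cite{BOS,SD}. The work closest to ours is by Martin~\cite{Martin}. He showed, at leading order in $m_Z$, that a bino--wino cancellation cannot remove the couplings of the lighter MSSM higgsino. He also bounded the splittings numerically for two fixed ratios of positive gaugino masses. Later studies scan positive gaugino masses~\cite{BBS}, or examine tuned regions with a sub-MeV splitting~\cite{WYYZ,BCL,RSW}.

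Here we derive inequalities that hold at every parameter point. Result 1 extends the three-state coupling formulas to all five states. Results 2 and 3 are our main results and are, to our knowledge, new. We work at tree level with real parameters and decoupled sfermions. As in Ref.~\cite{source}, the neutralino may be all or part of the DM. Its abundance enters as an input, $\xi=\Omega_{\chi}/\Omega_{\rm DM}$.

Let $e_1,\dots,e_5$ be the basis $(\tilde B,\tilde W,\tilde H_d,\tilde H_u,\tilde S)$. The gauginos and the singlino couple to two orthogonal higgsino directions, $A=\cb e_3-\sbe e_4$ and $B=\sbe e_3+\cb e_4$, where $\cb=\cos\beta$ and $\sbe=\sin\beta$. The mass matrix is
\be
M=M_H+\sum_{i=1,2,5}\left[M_i\,e_ie_i^T+b_i\,(e_in_i^T+n_ie_i^T)\right],\qquad M_H=-\mu\,(e_3e_4^T+e_4e_3^T),
\ee
with $n_1=n_2=A$, $n_5=B$, $(b_1,b_2,b_5)=(-m_Zs_W,\,m_Zc_W,\,-\lambda v)$ and $v=174$ GeV. We take $\lambda>0$, $\mu\ne0$ and $\tan\beta\ge1$. Results 1--3 treat $M_5$ as free, so they also cover the general NMSSM.

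Let $N$ be the real unit eigenvector of $\chi_1^0$, with eigenvalue $m\neq0$. Reversing the signs of $\mu$ and all $M_i$ if necessary, we have $m>0$. Let $m_2\ge m$ be the physical mass of $\chi_2^0$, and put $\Delta_0=m_2-m$ and $\Delta_+=m_{\chi_1^\pm}-m$. In the higgsino plane define
\be
\psi=N_3e_3+N_4e_4=\psi_AA+\psi_BB,\qquad r=r_AA+r_BB=r_3e_3+r_4e_4,
\ee
where $r_A=b_1N_1+b_2N_2$ and $r_B=b_5N_5$. We use the quantities
\be
f=N_3^2+N_4^2,\quad z=N_3^2-N_4^2,\quad y=r\cdot\psi,\quad
r^2=m_Z^2(c_WN_2-s_WN_1)^2+\lambda^2v^2N_5^2 .
\ee
The equation $MN=mN$ reads
\be
(m-M_i)N_i=b_i\,n_i\cdot\psi,\qquad r_3=mN_3+\mu N_4,\qquad r_4=mN_4+\mu N_3 ,
\label{eig}
\ee
and therefore
\be
y=mf+2\mu N_3N_4,\qquad \psi_Ar_B-\psi_Br_A=N_3r_4-N_4r_3=\mu z .
\label{dotcross}
\ee

The $Z$ coupling is proportional to $z$. The Higgs couplings are derivatives of $m$ with respect to the VEVs, as in Ref.~\cite{CHPR}. From $\delta m=N^T\delta M\,N$, with $\partial_\beta A=-B$ and $\partial_\beta B=A$,
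\be
v\,\partial_v m=2y,\qquad \partial_\beta m=2\mu z,\qquad \langle S\rangle\,\partial_{\langle S\rangle}m=mf-y+M_5N_5^2 .
\label{HF}
\ee
Thus $y$ measures the coupling to the SM-like Higgs. For $m\gg m_N$, Higgs and $Z$ exchange give
\be
\sigma_{\rm SI}=\frac{F_N^2m_N^4\,y^2}{\pi v^4m_h^4}\simeq3.9\times10^{-47}\,{\rm cm}^2\,\frac{y^2}{{\rm GeV}^2},\qquad
\sigma^n_{\rm SD}=\frac{3G_F^2m_N^2D_n^2\,z^2}{2\pi}\simeq3.1\times10^{-38}\,{\rm cm}^2\,z^2,
\ee
for scalar and axial nucleon matrix elements $F_N=0.3$ and $|D_n|=1.18$. We return to the other scalars at the end. For numerical statements we adopt
\be
|y|\le0.9\,q\ {\rm GeV},\qquad |z|\le0.018\,q,\qquad q=\sqrt{m/(\xi\ {\rm TeV})}.
\label{limits}
\ee
These correspond to $\xi\sigma_{\rm SI}\lesssim3\times10^{-47}$ cm$^2$ and $\xi\sigma^n_{\rm SD}\lesssim10^{-41}$ cm$^2$ at 1 TeV, scaled linearly in $m$. They are rounded approximations to the LZ limits~\cite{LZ,Martin} for $m\gtrsim200$ GeV, with the SD value chosen loosely. The proofs do not use them.

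\textbf{Result 1.} \emph{The couplings obey}
\be
y^2+\mu^2z^2=f\,r^2,\qquad r^2=(\mu^2-m^2)f+2my ,
\label{sum}
\ee
\emph{and hence}
\be
m|y|+|\mu|\sqrt{y^2+(\mu^2-m^2)z^2}\ \ge\ r^2 .
\label{floor1}
\ee
\emph{For $\tan\beta>1$, the only state with $y=z=0$ is a pure photino with $M_1=M_2=m$.}

\emph{Proof.} The dot and cross products of $\psi$ and $r$ are $y$ and $\mu z$, which gives the first identity. Eq.~(\ref{eig}) gives $r^2=(m^2+\mu^2)f+4m\mu N_3N_4$, and Eq.~(\ref{dotcross}) turns this into the second. Eliminating $f$,
\be
(r^2-my)^2=\mu^2\left[y^2+(\mu^2-m^2)z^2\right],
\label{ellipse}
\ee
which implies Eq.~(\ref{floor1}). If $y=z=0$, then $r=0$, so $N_5=0$ and $c_WN_2=s_WN_1$. The singlino row of Eq.~(\ref{eig}) gives $\psi_B=0$. Then $z=f\cos2\beta$, so $f=0$. The gaugino rows now give $M_1=M_2=m$. \hfill$\square$

Eq.~(\ref{floor1}) says little about a higgsino, because $r^2$ is then small and can be tuned. To go further we use the fact that $\chi_1^0$ is the lightest neutralino. No eigenvalue of $M$ lies in $(-m_2,m)$, so
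\be
Q_x\equiv(M-m)(M+x)=(M-m)^2+(m+x)(M-m)\ \ge0\qquad\text{for } m\le x\le m_2 .
\label{Q}
\ee
This is the positivity behind the Temple--Kato eigenvalue bounds~\cite{Kato}. We apply it to trial vectors for which the unknown $M_i$ drop out of the expectation value.

We need one more consequence of Eq.~(\ref{Q}). Define
\be
d_{1,2}=M_{1,2}^2-m^2+m_Z^2,\qquad d_5=M_5^2-m^2+\lambda^2v^2 .
\ee
For $t=t_1e_1+t_2e_2+t_5e_5$, the Cauchy--Schwarz inequality gives
\[
0\le t^TQ_mt=\sum_i(M_i^2-m^2)t_i^2+(b_1t_1+b_2t_2)^2+b_5^2t_5^2\le\sum_id_it_i^2 .
\]
In particular $d_i\ge0$. Inserting this in $(u+t)^TQ_m(u+t)\ge0$ and minimizing over $t$, we obtain for every vector $u$
\be
u^TQ_mu\ \ge\sum_{i=1,2,5}\frac{(e_i^TQ_mu)^2}{d_i}.
\label{CS}
\ee
A term with $d_i=0$ has a vanishing numerator and is omitted.

\textbf{Result 2.} \emph{Let}
\be
F=-my+\sbe^2r^2+\cb^2\,(m_Z^2N_3^2+\lambda^2v^2N_4^2),\qquad D=mf+y\cos2\beta-\mu z\sin2\beta .
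\ee
\emph{For all values of the parameters,}
\be
D\,\Delta_0\le2F ,
\label{split2}
\ee
\be
F\ \ge\ N_3^2\sum_{i=1,2}\frac{b_i^2\,(M_i\cb+\mu\sbe)^2}{d_i}+N_4^2\,\frac{b_5^2\,(M_5\cb-\mu\sbe)^2}{d_5}.
\label{floor2}
\ee

\emph{Proof.} Take $u=TN$ with $T={\rm diag}(-1,-1,1,-1,1)$. The part of $M$ that anticommutes with $T$ consists of $M_H$ and the entries proportional to $\cb$. Acting on $N$, it gives
\[
a=(\,b_1\cb N_3,\ \ b_2\cb N_3,\ \ -\mu N_4+\cb r_A,\ \ -\mu N_3+\cb r_B,\ \ b_5\cb N_4\,).
\]
The rest of $M$ commutes with $T$, so $(M-m)u=-2Ta$. Since $r_A=\cb r_3-\sbe r_4$ and $r_B=\sbe r_3+\cb r_4$,
\[
r_AN_3+r_BN_4=\cb y-\sbe\mu z,\qquad r_Ar_3+r_Br_4=\cb r^2 .
\]
Using also $-\mu(N_4,N_3)=m(N_3,N_4)-(r_3,r_4)$, we find
\begin{align*}
N\cdot a&=mf-y+2\cb(\cb y-\sbe\mu z)=D,\\
|a|^2&=\mu^2f-\cb^2r^2+2m\cb(\cb y-\sbe\mu z)+\cb^2(m_Z^2N_3^2+\lambda^2v^2N_4^2)=F+mD ,
\end{align*}
where the last step uses Eq.~(\ref{sum}). Hence
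\[
u^TQ_xu=4|a|^2-2(m+x)\,N\cdot a=4F-2(x-m)D .
\]
Setting $x=m_2$ proves Eq.~(\ref{split2}). Next, Eq.~(\ref{eig}) gives
\[
\cb a_3+\sbe a_4=(m\cb-\mu\sbe)N_3,\qquad \sbe a_3-\cb a_4=-(m\cb+\mu\sbe)N_4 .
\]
It follows that $e_i^TQ_mu=-2\,[(M_i+m)e_i+b_in_i]\cdot Ta$ equals $2b_iN_3(M_i\cb+\mu\sbe)$ for $i=1,2$, and $-2b_5N_4(M_5\cb-\mu\sbe)$ for $i=5$. Eq.~(\ref{CS}) then gives Eq.~(\ref{floor2}). \hfill$\square$

The $\cb^2$ term in $F$ survives when $y$ and $z$ vanish. A second trial vector removes it and leads to a sharp bound. For $f>0$, write $\hy=y/f$ and $\hz=z/f$, and define
\be
E=\frac{|\hy|}{m}+|\hz\tan2\beta|+\hz^2 .
\ee
Let $\phi$ be the unit higgsino vector orthogonal to $\psi$, with $(\phi_A,\phi_B)=(-\psi_B,\psi_A)/\sqrt f$. Using Eq.~(\ref{dotcross}), set
\be
\Sigma_A=\frac{r_A}{\psi_A}=\hy-\mu\hz\,\frac{\psi_B}{\psi_A},\qquad
\Sigma_B=\frac{r_B}{\psi_B}=\hy+\mu\hz\,\frac{\psi_A}{\psi_B},\qquad k=2m-\Sigma_A-\Sigma_B .
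\ee
Eq.~(\ref{dotcross}) also gives
\be
\mu^2(1-\hz^2)=(m-\hy)^2
\label{mu}
\ee
and fixes the direction of $\psi$. All these quantities are therefore determined by $m$, $\hy$, $\hz$, $\beta$ and the sign of $\mu$.

\textbf{Result 3.} \emph{Let $\tan\beta>1$, $f>0$ and $E<1$. Then $\psi_A\psi_B\ne0$ and $k>0$. For $2m\le w\le m+m_2$,}
\be
1-\frac wk\ \ge\ \frac{\phi_A^2\,\Sigma_A^2}{\Sigma_A^2-w\Sigma_A+m_Z^2}+\frac{\phi_B^2\,\Sigma_B^2}{\Sigma_B^2-w\Sigma_B+\lambda^2v^2},
\label{sharp}
\ee
\emph{and both denominators are positive. Equality holds at $w=m+m_2$ if $M_1=M_2$ and a state orthogonal to the photino has eigenvalue $-m_2$. Moreover,}
\be
\Delta_0\le\frac{2mE}{1-E},
\label{split3}
\ee
\be
E\ \ge\ \frac{1-\sin2\beta-|\hz|}{2}\left[\frac{m_Z^2s_W^2}{d_1}+\frac{m_W^2}{d_2}+\frac{\lambda^2v^2}{d_5}\right].
\label{floor3}
\ee

\emph{Proof.} Put $P=m-\hy-\mu\hz\tan2\beta$. Since $E<1$, Eq.~(\ref{mu}) gives $m-\hy=|\mu|\sqrt{1-\hz^2}$, and so
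\[
P\ge|\mu|\left(\sqrt{1-\hz^2}-|\hz\tan2\beta|\right)>0 .
\]
By Eq.~(\ref{dotcross}),
\[
\psi_A\psi_B=\tfrac12z\sin2\beta+N_3N_4\cos2\beta=-\frac{fP\cos2\beta}{2\mu}\ne0 .
\]
On the higgsino plane, the symmetric matrix $K=m-M_H-\Sigma_AAA^T-\Sigma_BBB^T$ annihilates $\psi$ by Eq.~(\ref{eig}). Its trace is $k$, so $K=k\,\phi\phi^T$. Its $AB$ entry is $\mu\cos2\beta=-k\psi_A\psi_B/f$. Thus $k=2\mu^2/P>0$, and
\be
\frac{2m}{k}=\frac{mP}{\mu^2}\ \ge\ \frac{1-\hz^2-|\hz\tan2\beta|}{1+|\hy|/m}\ \ge\ 1-E .
\label{kE}
\ee

Now take $p_A=(N_1e_1+N_2e_2)/\psi_A$, $p_B=N_5e_5/\psi_B$ and $u=\phi+\phi_Ap_A+\phi_Bp_B$. Eq.~(\ref{eig}) gives
\[
(M-m)p_A=\Sigma_AA-b_1e_1-b_2e_2,\qquad (M-m)p_B=\Sigma_BB-b_5e_5,\qquad (M-m)u=-k\phi .
\]
With $w=m+x$, the quadratic form $Q_x$ on $(u,p_A,p_B)$ has the matrix
\[
\begin{pmatrix}
k^2-wk&-k\phi_A\Sigma_A&-k\phi_B\Sigma_B\\
-k\phi_A\Sigma_A&\Sigma_A^2-w\Sigma_A+m_Z^2&0\\
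-k\phi_B\Sigma_B&0&\Sigma_B^2-w\Sigma_B+\lambda^2v^2
\end{pmatrix}\ge0 .
\]
If the second diagonal entry vanished, positivity would force $\Sigma_A=0$, and that entry would equal $m_Z^2$. So it is positive, and likewise the third. The Schur complement of these two entries is nonnegative. Dividing it by $k^2$ gives Eq.~(\ref{sharp}).

If $M_1=M_2$, the vectors $N,u,p_A,p_B$ span the space orthogonal to the photino. An eigenvector in this space with eigenvalue $-m_2$ is a null vector of $Q_{m_2}$, independent of the null vector $N$. The matrix above is then singular, so equality holds.

Eq.~(\ref{sharp}) implies $m+m_2\le k$, which with Eq.~(\ref{kE}) gives Eq.~(\ref{split3}). Finally, $e_i^TQ_mu=-k\,b_i\,n_i\cdot\phi$, so Eqs.~(\ref{CS}) and (\ref{kE}) give
\[
E\ \ge\ 1-\frac{2m}{k}\ \ge\ \sum_i\frac{b_i^2\,(n_i\cdot\phi)^2}{d_i}.
\]
From $\psi_A^2-\psi_B^2=z\cos2\beta-2N_3N_4\sin2\beta$ we have $\phi_A^2,\phi_B^2\ge(1-\sin2\beta-|\hz|)/2$. This proves Eq.~(\ref{floor3}). \hfill$\square$

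Deleting the singlino from these proofs gives Results 2 and 3 for the MSSM. Eq.~(\ref{floor3}) excludes $E=0$, so the observation of Ref.~\cite{Martin} holds to all orders in $m_Z$ and survives the addition of a singlino. In Eqs.~(\ref{floor2}) and (\ref{floor3}) the bino, wino and singlino terms have the same sign. They cannot cancel, whatever the signs of the masses.

The charged splitting is simpler. The smallest singular value of the chargino mass matrix is at most the norm of its row $(\sqrt2m_W\cb,\ \mu)$. Since $2m\Delta_+\le m_{\chi_1^\pm}^2-m^2$, Eq.~(\ref{sum}) gives
\be
\Delta_+\le-\hy+\frac{\hy^2+\mu^2\hz^2+2m_W^2\cb^2}{2m}.
\label{charged}
\ee

For a saturated abundance, $\xi=1$, the candidates found in Ref.~\cite{source} are the bino and the singlino. Result 1 applies to both.
\begin{itemize}
\item A bino with $N_1^2\ge0.99$ has $|c_WN_2-s_WN_1|\ge0.38$, so $r^2\ge1200$ GeV$^2$. At $m=200$ GeV, Eqs.~(\ref{limits}) and (\ref{floor1}) require $|\mu|>390$ GeV. No choice of $\tan\beta$, of signs, or of wino and singlino masses avoids this. The floor falls as $|\mu|$ grows, so complete coverage of binos needs an upper limit on $|\mu|$.

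\item For a singlino, the relation $\lambda/\mu=2\kappa/M_5$ removes this decoupling at fixed $\kappa$. For $|\mu|\ge m$, dividing Eq.~(\ref{floor1}) by $\mu^2$ gives
\be
|z|+\frac{2|y|}{m}\ \ge\ \left(\frac{2\kappa vN_5}{M_5}\right)^2 .
\ee
If $N_5^2\ge0.9$ and $\lambda\le0.7$, Eq.~(\ref{eig}) gives $|M_5-m|\le41$ GeV. At $m=300$ GeV the limits then require $|\kappa|<0.12$, however heavy the higgsinos are.
\end{itemize}
At the SI blind spot $y=0$, Eq.~(\ref{ellipse}) fixes the SD signal in both cases: $|z|=r^2/(|\mu|\sqrt{\mu^2-m^2})$.

Thermal higgsinos and winos are underabundant below about 1.1 TeV and 3 TeV, respectively. The limits on their couplings weaken as $\xi^{-1/2}$.
\begin{itemize}
\item For a higgsino with $f\ge0.9$, Eq.~(\ref{limits}) gives $|\hy|\le\bar y\equiv q$ GeV and $|\hz|\le\bar z\equiv0.02\,q$. Eq.~(\ref{mu}) gives $m-\bar y\le|\mu|\le\bar\mu\equiv(m+\bar y)/\sqrt{1-\bar z^2}$. Eq.~(\ref{split2}) then becomes
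\be
\Delta_0\le\frac{2m\bar y+2\sbe^2(\bar y^2+\bar\mu^2\bar z^2)+\cb^2(1+\bar z)(m_Z^2+\lambda^2v^2)}{m-\bar y-\bar\mu\bar z\sin2\beta}.
\label{num}
\ee
Table~\ref{tab} lists the resulting limits. They hold for all $M_1$, $M_2$ and $M_5$, so a specific model line, such as those of Ref.~\cite{Martin}, can be constrained more tightly.

The floors also bound each gaugino mass separately. Take $\xi=1$, $\tan\beta\ge10$ and $\lambda\le0.7$. At $m=1.1$ TeV, the wino term of Eq.~(\ref{floor2}) gives $|M_2|>1.6$ TeV. At $m=200$ GeV, Eq.~(\ref{floor3}) gives $|M_2|>800$ GeV and $|M_1|>450$ GeV. The floors remain in force when $\Delta_0$ is tuned to nearly zero, as in the inelastic scenarios of Refs.~\cite{WYYZ,BCL,RSW}.

\item A wino with $N_2^2\ge0.99$ obeys Eq.~(\ref{floor1}) with $r^2\ge5700$ GeV$^2$. Its loop-induced SI cross section is about $2\times10^{-47}$ cm$^2$~\cite{HIN}, equivalent to $|y|\simeq0.7$--$0.8$ GeV. The allowed range of the tree-level $y$ must be widened by this amount. The corresponding loop amplitude for a higgsino is much smaller~\cite{HIN}.
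\end{itemize}

\begin{table}[t]
\begin{center}
\begin{tabular}{ccccc}
\toprule
$m$ (GeV)&$\xi$&$\tan\beta\ge2$&$\tan\beta\ge5$&$\tan\beta\ge10$\\
\midrule
1100&1&(7.4,\ 2.5)&(3.9,\ 1.6)&(3.3,\ 1.4)\\
200&1&(5.8,\ 7.0)&(2.5,\ 1.7)&(1.7,\ 0.8)\\
200&0.032&(32,\ 9.3)&(11.1,\ 4.1)&(7.5,\ 3.1)\\
\bottomrule
\end{tabular}
\caption{Upper limits on the tree-level splittings $(\Delta_0,\Delta_+)$ in GeV, for $f\ge0.9$, $\lambda\le0.7$ and the couplings allowed by Eq.~(\ref{limits}). The limit on $\Delta_0$ is Eq.~(\ref{split3}) in the middle row and Eq.~(\ref{num}) in the others. The limit on $\Delta_+$ is Eq.~(\ref{charged}). The last row has roughly the thermal abundance, $\xi\simeq(m/1.1\,{\rm TeV})^2$. Gauge loops add up to about 0.36 GeV to $\Delta_+$~\cite{Martin}.}
\label{tab}
\end{center}
\end{table}

The SD limit is essential, because an NMSSM higgsino can have $y=0$ away from $\tan\beta=1$. The gaugino and singlino parts of $y$ then cancel, as Ref.~\cite{RW} found for singlino DM. For example, choose $m=200$ GeV, $\tan\beta=2$, $\mu>0$, $\hy=0$ and $\hz=-0.02$. This gives $\mu=200.04$ GeV, $\Sigma_A=1.29$ GeV and $\Sigma_B=-12.4$ GeV. With $\lambda=0.35$, these values are realized by
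\[
M_1=M_2=m-m_Z^2/\Sigma_A\simeq-6.25\ {\rm TeV},\qquad M_5=m-\lambda^2v^2/\Sigma_B\simeq499\ {\rm GeV},
\]
so that $\kappa\simeq0.44$ and $f\simeq0.996$. Eq.~(\ref{sharp}) is an equality here and gives $\Delta_0\simeq4.7$ GeV. The SM-like Higgs coupling vanishes, while $\sigma^n_{\rm SD}\simeq1.2\times10^{-41}$ cm$^2$.

SD searches also control the heavy Higgs doublet. Let $\mathcal M^2$ be the CP-even mass matrix along the directions of $v$, $\beta$ and $\langle S\rangle$. Let $\nu$ be the vector of nucleon couplings along these directions, in units of the SM coupling, and put $(\eta_h,\eta_H,\eta_s)=m_h^2(\mathcal M^2)^{-1}\nu$. By Eq.~(\ref{HF}), exchange of all three scalars replaces $y$ in $\sigma_{\rm SI}$ by
\be
Y=\eta_h\,y+\eta_H\,\mu z+\eta_s\,\frac{\lambda v}{2\mu}\,(mf-y+M_5N_5^2).
\ee
Our numerical limits use $\eta=(1,0,0)$, whereas Results 1--3 do not depend on $\eta$. Without singlet--doublet mixing, $\eta_s=0$ and $|\eta_hy|\le|Y|+|\eta_H\mu z|$. The two searches together then still bound $y$, even at the blind spot of Ref.~\cite{HW}. Singlet exchange can cancel the Higgs amplitude~\cite{BOS}, and in that case its term must be added to the allowed range of $y$. Any improved limit on $z$, from xenon detectors or from solar capture at IceCube, can be inserted directly into the bounds above.

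\end{document}
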